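\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ab}{\lvert\cdot\rvert}
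\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\soc}{soc}

\title{Reducing unitary representations of classical groups modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a symplectic or split odd special orthogonal group over a $p$-adic field and let $\ell$ be a banal prime. We prove that every integral irreducible unitary representation of $G$ stays irreducible modulo $\ell$, provided that its cuspidal support acquires no new coincidence modulo $\ell$. For representations of good parity this proviso is automatic once the order of $q$ modulo $\ell$ exceeds the Coxeter number. Without unitarity the statement fails, even for primes that are very large compared with the rank.
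\end{abstract}

\section{Introduction}
Let $F$ be a finite extension of $\mathbb{Q}_p$ with residue field of cardinality $q$, and let $G$ be $\mathrm{Sp}_{2n}(F)$ or the split group $\mathrm{SO}_{2n+1}(F)$, with $n\ge1$. We fix a prime $\ell$ that is \emph{banal} for $G$, which means that it does not divide $q\prod_{i=1}^n(q^{2i}-1)$. We also fix an isomorphism $\ql\cong\CC$, so that we can speak of unitary $\ql$-representations.

If the order of a finite group is prime to $\ell$, all its irreducible representations stay irreducible modulo $\ell$. One would like to know how much of this survives for $G$, above all for the local components of automorphic representations, since this is what carries results over $\CC$ into characteristic $\ell$. Cuspidal representations do stay irreducible, by Dat, Helm, Kurinczuk and Moss \cite[Proposition 4.15]{DHKM}. For other representations there is a visible obstruction: the cuspidal support can become more singular modulo $\ell$. The following variant of a definition of Droschl \cite{Dro} excludes it. We write $\rho\equiv\rho'$ if two integral cuspidal representations have the same reduction.

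\begin{definition}\label{D:banal}
Let $\tpi$ be an integral irreducible subquotient of $\rho_1\times\dots\times\rho_r\rtimes\sigma$, with $\rho_i$ and $\sigma$ cuspidal. Its cuspidal support is \emph{banal} if each of the following congruences holds only when its two sides are isomorphic.
\begin{enumerate}
\item $\rho_i\equiv\rho_j\ab^{\epsilon}$ or $\rho_i\equiv\rho_j^\vee\ab^{\epsilon}$, where $i\ne j$ and $\epsilon\in\{-1,0,1\}$.
\item $\rho_i\equiv\rho_i^\vee$.
\item $\rho_i\equiv\rho$, where $\rho$ is cuspidal and $\rho\rtimes\sigma$ is reducible.
\end{enumerate}
\end{definition}

It is asserted in \cite[Corollary 6.2]{Dro} that a banal cuspidal support forces the reduction to be irreducible, and the lifting theorem of that paper is deduced from this. The assertion does not hold in general. Williamson's torsion in Schubert varieties \cite{Wil14,Wil17} gives a second obstruction, which is invisible on the cuspidal support and occurs for primes larger than any polynomial in $n$, see Remark \ref{R:torsion}. The real question is therefore which representations are immune to it. Our main result is that all unitary ones are.

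\begin{mainthm}\label{T:main}
Let $\tpi$ be an integral irreducible unitary representation of $G$ with banal cuspidal support. Then its reduction $r_\ell(\tpi)$ is irreducible. Non-isomorphic unitary representations with this cuspidal support have non-isomorphic reductions.
\end{mainthm}

No lower bound on $\ell$ is needed. The theorem applies to tempered representations, Arthur packets, complementary series and their ends, and the local components of discrete automorphic representations. In the good parity case the hypothesis becomes a simple numerical one.

\begin{maincor}\label{C:main}
Suppose that the order of $q$ modulo $\ell$ exceeds $2n$. Then every irreducible unitary representation of $G$ of good parity, and in particular every discrete series representation, is integral and has irreducible reduction.
\end{maincor}

The proof does not use a classification of the unitary dual; see \cite{HJLLZ,AM25,Lo} for work on that problem. As in the work of Atobe and M\'inguez \cite{AM25}, we use unitarity mainly through the semisimplicity of unitarily induced representations. There are four ingredients.

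\textbf{Progenerators}

We show that Heiermann's description \cite{Hei11} of Bernstein blocks by affine Hecke algebras holds integrally. At a banal cuspidal support the completed algebra does not depend on $q$, and it splits into one factor for each cuspidal line. We may therefore treat one line at a time, make $q$ transcendental, and pass freely to groups of larger rank.

\textbf{Intertwining operators}

On a line that is not self-dual we are in the setting of general linear groups. There the main theorem is not a statement about products of Speh representations, since unitarity for $G$ gives only a weak constraint. We show that this constraint produces, at each step of an induction, a Speh representation whose intertwining operator degenerates to order exactly one. The results of \cite{KKKO15,KKKO18} then apply.

\textbf{Discrete series}

We prove that higher extensions between discrete series vanish in characteristic $\ell$ when $q$ is transcendental. Hence discrete series stay irreducible, and their modular counterparts lift. Over $\CC$ this vanishing is known \cite{OS}, and our argument is close in spirit to the duality argument of Chan \cite{Chan}.

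\textbf{Derivatives and representations of Arthur type}

On a self-dual line, \cite{AM25} reduces the theorem to Arthur packets. This includes the lines of bad parity, which we identify with lines of good parity whose reducibility point is far away. Using M{\oe}glin's construction and derivatives, we show that any unexpected constituent of the reduction comes from a discrete series. We then exclude such constituents by inducing to a larger group.

\section{Preliminaries}
Let $\cO$ be a complete discrete valuation ring extending $\ZZ_\ell$, with uniformizer $\varpi$, residue field $k$ and fraction field $E$. We enlarge it without comment, so that the modules under discussion are defined over $E$ and simple modules are absolutely simple. If a module $N$ over $E$ has a stable lattice, $\ol N$ denotes the semisimplified reduction. We say that $N$ \emph{stays simple} if $\ol N$ is simple. Note that $\ell$ is odd.

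\subsection{Lines and Speh representations}
Fix the cuspidal representation $\sigma$ of the classical factor. A \emph{line} is a set $\cL=\{\rho\ab^x:x\in x_0+\ZZ\}$, where $\rho$ is a unitary cuspidal representation of a general linear group and $x_0\in\mathbb{R}$. We call the exponents $x$ \emph{letters}. If $\rho$ is self-dual, there is a unique $m\ge0$ for which $\rho\ab^m\rtimes\sigma$ is reducible, and $m\in\frac12\ZZ$ \cite{Moe14}. A self-dual line is \emph{good} if it contains $\rho\ab^m$ and \emph{bad} otherwise. The other lines are \emph{ugly}. A representation has good parity if it is supported on good lines.

We write $[x,y]$ for the word $(x,x-1,\dots,y)$ and $\Delta[x,y]$ for the socle of $\rho\ab^x\times\dots\times\rho\ab^y$. The socle of
\[\Delta[x,y]\times\Delta[x+1,y+1]\times\dots\times\Delta[x+b-1,y+b-1]\]
is the \emph{Speh representation} with $b$ rows of length $a=x-y+1$. Its \emph{support} is the interval from $y$ to $x+b-1$, and its \emph{centre} is the midpoint of this interval. We denote by $u(A,B)$ the Speh representation of centre $0$ with first row $[B,-A]$. We use the following results of Tadi\'c \cite{Tad86,Tad14}; for the last one see also \cite{LM}.
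\begin{itemize}
\item[(S1)] The product of two Speh representations with nested supports is irreducible.
\item[(S2)] If $u$ has centre $0$ and $|s|<\frac12$, then $u$ and $u\ab^s\times u\ab^{-s}$ are unitary. Every irreducible unitary representation of a general linear group is a product of Speh representations with centres in $(-\frac12,\frac12)$.
\item[(S3)] In the Grothendieck ring, the Speh representation above is equal to $\det(\Delta[x+i,y+j])_{0\le i,j<b}$.
\end{itemize}

\subsection{Unitary representations of good parity}
\begin{theorem}[Atobe--M\'inguez]\label{T:AM}
Let $\pi$ be an irreducible representation of $G$.
\begin{enumerate}
\item If $\pi$ is unitary, its good parity part is of Arthur type.
\item Suppose that $\pi$ has good parity and that $u\times\dots\times u\rtimes\pi$ is semisimple, for any number of factors and every $u=u(A,B)$ such that $\rho\ab^{\pm(A+1)}$ lies in the cuspidal support of $\pi$. Then $\pi$ is of Arthur type.
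\end{enumerate}
\end{theorem}
The first statement is \cite[Theorem 3.1]{AM25}. The second is not stated separately there; it is what the proof of that theorem gives. As outlined in \cite[\S1]{AM25}, unitarity enters that proof through \cite[Lemma 3.4]{AM25}, which is deduced from the semisimplicity of the representations listed in (2). We use (2) only on bad lines, and not at all for automorphic representations, see Remark \ref{R:AM}.

\section{Progenerators}
\subsection{The integral Hecke algebra}
Let $A$ be a domain, let $\bq^{1/2}\in A^\times$, and put $\cB_A=A[X_1^{\pm1},\dots,X_r^{\pm1}]$. Consider the root system of type $A_{r-1}$ or $B_r$ in $\ZZ^r$, with Weyl group $W$. The simple roots are the $e_i-e_{i+1}$ and, in type $B$, also $e_r$. Given $m,m'\in\frac12\ZZ_{\ge0}$, put
\[c_\alpha=\frac{X^\alpha-\bq}{X^\alpha-1}\quad(\alpha=\pm e_i\pm e_j),\qquad
c_\alpha=\frac{(X^\alpha-\bq^m)(X^\alpha+\bq^{m'})}{(X^\alpha-1)(X^\alpha+1)}\quad(\alpha=\pm e_i).\]
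The affine Hecke algebra $H_A$ is the subalgebra of $\Frac(\cB_A)\rtimes W$ generated by $\cB_A$ and the elements $c_\alpha(s_\alpha-1)$ with $\alpha$ simple. These elements differ by constants from the usual generators $T_{s_\alpha}$, and the $T_w$ form a basis of $H_A$ over $\cB_A$ \cite{Lus}. We use the same notation for tensor products of such algebras.

Let $\kappa$ be an integral cuspidal representation of a standard Levi subgroup $M$ of $G$. Let $M^0$ be the subgroup generated by the compact subgroups of $M$, and let $\kappa^0$ be a lattice in an irreducible summand of $\kappa|_{M^0}$. Put $\cQ=\mathrm{ind}_{M^0}^M\kappa^0$, and let $\cP$ be its parabolic induction to $G$ along the opposite of the standard parabolic subgroup. Since $\ell$ is banal, the results of \cite[\S4]{DHKM} apply. The lattice $\kappa^0$ is projective, with semisimple and therefore irreducible reduction, so it is unique up to scaling. Moreover, $\cP$ is a progenerator of a direct factor of the category of smooth $\cO[G]$-modules. Put $\cE=\End_G(\cP)^{\mathrm{op}}$.

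By Heiermann \cite{Hei11}, \cite[Theorem 1.8]{Hei17}, we have $\cE\otimes E\cong H_E$, with $\End_M(\cQ)$ corresponding to $\cB_\cO$. There is one tensor factor for each inertial class, up to duality, of general linear factors of $\kappa$. Choose an integral base point $\rho$ in the class, self-dual if possible, and let $t$ be its torsion number. Then $\bq=q^t$, and $X_i$ takes the value $\bq^x$ at $\rho\ab^x$. The factor has type $A$ if $\rho$ is not self-dual. Otherwise it has type $B$, and $m,m'$ are the reducibility points of the two self-dual members of the class. The case $m=m'=0$ is Heiermann's extended algebra of type $D$. Jacquet functors correspond to restriction to parabolic subalgebras, and parabolic induction to its right adjoint \cite{Roc}.

\begin{lemma}\label{L:integral}
We have $\cE=H_\cO$.
\end{lemma}
\begin{proof}
By Frobenius reciprocity, the Geometric Lemma and the projectivity of $\cQ$, the $\cB_\cO$-module $\cE$ is free of finite rank. So is $H_\cO$. The two algebras agree after inverting $\varpi$. It is therefore enough to show that they agree after tensoring with the localization $\cB'$ of $\cB_\cO$ at the prime ideal $(\varpi)$. As the $c_\alpha$ are units in $\cB'$, the algebra $H_\cO$ becomes $\cB'\rtimes W$.

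The algebra $\cE$ becomes an order $\cE'$ in $\Frac(\cB')\rtimes W$ containing $\cB'$. Since $W$ acts faithfully on the residue field $k(X)$, the extension $\cB'/\cB'^W$ is unramified and Galois. Hence the $\cB'$-bimodule $\cE'$ decomposes as $\bigoplus_w\varpi^{n_w}\cB'w$. We have $n_1=0$ and $n_{ww'}\le n_w+n_{w'}$. So all $n_w$ are nonnegative, and the $w$ with $n_w=0$ form a subgroup. The summands with $n_w>0$ then span a proper two-sided ideal of
\[\cE'/\varpi=\Hom_G(\cP,\cP\otimes_{\cB_\cO}k(X)).\]
The representation $\cP\otimes k(X)$ is irreducible by generic irreducibility \cite[Theorem 5.1]{Dat}. Hence the right side is a simple $\cE\otimes k(X)$-module, the ideal is zero, and all $n_w$ vanish.
\end{proof}

\subsection{Localization}
The next step is an integral form of a familiar localization, compare \cite{Lus,BK,Rou,VV}. Let $A$ be $\cO$, $E$ or $k$, and let $\Omega\subseteq(A^\times)^r$ be a $W$-orbit. Call $\Omega$ \emph{banal} if each displayed factor of the numerator or denominator of each $c_\alpha$ is zero or a unit at every $\lambda\in\Omega$. Over a field this always holds. For the orbit attached to a cuspidal support it is Definition \ref{D:banal}, because two integral cuspidal representations are congruent exactly when they lie in the same inertial class and have congruent coordinates.

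The points of a banal orbit stay distinct in the residue field. So the completion of $\cB_A$ along $\Omega$ is
\[\widehat\cB=\bigoplus_{\lambda\in\Omega}A[[y_1,\dots,y_r]]\,e_\lambda,\qquad X_ie_\lambda=\lambda_i\frac{1+y_i}{1-y_i}e_\lambda,\]
and $W$ acts on the $y_i$ by signed permutations. For simple $\alpha$, the element $c_\alpha e_\lambda$ is a unit times $\alpha(y)^{d}$, where $d=d(\alpha,\lambda)\in\{-1,0,1\}$ is the order of $c_\alpha$ at $\lambda$. The corresponding completion $\cR_A$ of $H_A$ is therefore the subalgebra of $\Frac(\widehat\cB)\rtimes W$ generated by $\widehat\cB$ and the elements
\begin{equation}\label{E:gens}
\alpha(y)^{d}e_\lambda s_\alpha\quad(s_\alpha\lambda\ne\lambda),\qquad \alpha(y)^{d}e_\lambda(s_\alpha-1)\quad(s_\alpha\lambda=\lambda).
\end{equation}
Thus \emph{$\cR_A$ and its parabolic subalgebras depend only on the $W$-set $\Omega$ and the integers $d(\alpha,\lambda)$}. From now on, modules over a field are finite dimensional and the $y_i$ act nilpotently on them.

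If $s_\alpha$ exchanges letters from different lines, or inverts a letter from an ugly line, then $d=0$ and the generator \eqref{E:gens} is $e_\lambda s_\alpha$. These elements sort the letters by lines. It follows that $\cR_A$ is a matrix algebra over the completed tensor product of algebras $\cR_{\cL,A}$, one for each line up to duality. The algebra $\cR_{\cL,A}$ is defined by \eqref{E:gens} from the letters on $\cL$. It has type $B$ if $\cL$ is self-dual and type $A$ if $\cL$ is ugly.

An irreducible $\ql$-representation $\tpi$ thus corresponds to a tensor product of simple modules $\tpi_\cL$, which we call its \emph{components}. This is the decomposition of Jantzen \cite{Jan}. Jacquet functors and inductions that involve only letters on $\cL$ act only on the factor indexed by $\cL$. With Lemma \ref{L:integral} we obtain the following.

\begin{prop}\label{P:lines}
If $\tpi$ is integral with banal cuspidal support, then $r_\ell(\tpi)$ corresponds to the tensor product of the reductions of its components. In particular, $r_\ell(\tpi)$ is irreducible if and only if every $\tpi_\cL$ stays simple.
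\end{prop}

\section{Intertwining operators}
On an ugly line, the elements \eqref{E:gens} define the polynomial representation of the quiver Hecke algebra of type $A_\infty$ \cite{KL,Rou}. We use its convolution product $M\circ N\cong N\times M$. A simple module $u$ is \emph{real} if $u\circ u$ is simple. Speh modules over $E$ are real by (S1).

For simple $M,N$, let $\Lambda(M,N)$ be the degree of the renormalized intertwining operator $\mathbf r_{M,N}\colon M\circ N\to N\circ M$, and put $\dd(M,N)=\frac12(\Lambda(M,N)+\Lambda(N,M))\in\ZZ_{\ge0}$. For two letters, $\dd$ is $1$ if they are adjacent and $0$ otherwise. The following hold for simple modules over $E$, with $u$ real \cite{KKKO15}, \cite[\S\S3.1, 3.2, 4.1]{KKKO18}.
\begin{itemize}
\item[(K1)] If $S$ is a constituent of $M\circ N$, then $\dd(L,S)\le\dd(L,M)+\dd(L,N)$. Equality holds if $M\circ N$ is simple.
\item[(K2)] The head and the socle of $u\circ N$ are simple, and each of them determines $N$. The module $u\circ N$ is simple if and only if $\dd(u,N)=0$, and it has length two if $\dd(u,N)=1$.
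\item[(K3)] We have $\Lambda(u,\hd(u\circ N))=\Lambda(u,N)$, and $\Lambda(u,-)$ is smaller on all other composition factors of $u\circ N$. The same holds for the socle and $\Lambda(-,u)$.
\end{itemize}
Over any field, the Grothendieck ring is the polynomial ring on the segments \cite{KR}. So reduction is an isomorphism of Grothendieck rings.

The first lemma is a case of the fact that cluster monomials stay simple, compare \cite{McN21}.

\begin{lemma}\label{L:monomials}
A product of Speh modules with pairwise nested supports is simple and stays simple.
\end{lemma}
\begin{proof}
The product is simple by (S1), (K1) and (K2). A Speh module stays simple, since its weight spaces are one-dimensional and are connected by exchanges of non-adjacent letters, which are invertible.

Now let $u$ be a Speh module, and let $N$ be a module that stays simple and has $\dd(u,N)=0$. The intertwining operators with spectral parameter $z$ between $u_z\circ N$ and $N\circ u_z$ are defined over $\cO[z]$, and their composite is $\pm z^j$ for some $j$. After renormalization the composite is $\pm1$, because $\dd(u,N)=0$. Hence $\mathbf r_{u,N}$ reduces to $\mathbf r_{\ol u,\ol N}$, and the latter is bijective. Taking $N=u$ shows that $\mathbf r_{\ol u,\ol u}$ is a scalar. By \cite[Theorem 3.2]{KKKO15}, which holds over any field, the image of $\mathbf r_{\ol u,\ol N}$ is then simple. So $u\circ N$ stays simple, and the lemma follows by induction.
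\end{proof}

Fix intervals $I_1\subset I_2\subset\cdots$ with $|I_j|=j$ which exhaust the line. Let $u_{a,b}$ be the Speh module with $b$ rows of length $a$ and support $I_{a+b-1}$, and put $u_{a,0}=1$. Let $\mathcal U=\{u_{a,b}:a,b\ge1\}$.

\begin{lemma}\label{L:Laurent}
Every class in the Grothendieck ring is a Laurent polynomial in the elements of $\mathcal U$.
\end{lemma}
\begin{proof}
We treat the segments contained in $I_j$ by induction on $j$. Let $\Delta_a$ be the one of length $a$ which is not contained in $I_{j-1}$. For $a+b-1=j$, expanding the determinant (S3) gives $u_{a,b}=u_{a,b-1}\Delta_a+\sum_{a'>a}f_{a'}\Delta_{a'}$, where the $f_{a'}$ are supported in $I_{j-1}$. We solve for $\Delta_a$ by descending induction on $a$.
\end{proof}

\begin{prop}\label{P:ugly}
Let $L$ be a simple module over $E$. Suppose that $\dd(u,S)=0$ for every $u\in\mathcal U$ and every constituent $S$ of $u\circ L$. Then $L$ stays simple.
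\end{prop}
\begin{proof}
By (S1) and (K1), $\dd(u,L)=0$ as soon as the support of $u$ contains all letters of $L$. So $D(L)=\sum_{u\in\mathcal U}\dd(u,L)$ is finite, and we argue by induction on it.

Suppose that $D(L)=0$. By Lemma \ref{L:Laurent} there is a product $U$ of elements of $\mathcal U$ such that $[U\circ L]$ is a linear combination of monomials in $\mathcal U$. Since $U\circ L$ and these monomials are simple, $U\circ L$ is one of them. It stays simple by Lemma \ref{L:monomials}, and hence so does $L$.

Suppose that $D(L)>0$. Choose $u=u_{a,b}$ with $\dd(u,L)>0$ and $b$ maximal, and put $P=u_{a,b+1}$. Then $P\circ L$ is simple. Also $P$ is a constituent of $\Delta\circ u$, where $\Delta$ is the additional row. So $P\circ L$ is a constituent of $\Delta\circ S$ for some constituent $S$ of $u\circ L$. All letters of $\Delta$ but one lie in the support of $u$, and the remaining one is adjacent to exactly one letter of $u$. Hence $\dd(u,\Delta)\le1$, and
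\[\dd(u,L)=\dd(u,P\circ L)\le\dd(u,\Delta)+\dd(u,S)\le1.\]
Thus $u\circ L$ has length two.

Each of its constituents $S$ has $D(S)<D(L)$, by (K1) and because $\dd(u,S)=0$. It also satisfies the hypothesis. Indeed, for $u'\in\mathcal U$, a constituent $T$ of $u'\circ S$ is a constituent of $u\circ S'$ for some constituent $S'$ of $u'\circ L$, so $\dd(u',T)=0$. By induction, $\ol u\circ\ol L$ has length two.

Assume that $\ol L$ is not simple. Then it has two constituents, and the product of $\ol u$ with each of them is simple. So the class of $S_0=\hd(u\circ L)$ is divisible by $[u]$. Write $[S_0]=[u]\sum_jc_j[N_j]$, with distinct simple modules $N_j$ over $E$ and $c_j\ne0$. If $\Lambda(u,N_j)$ is maximal, then $\hd(u\circ N_j)$ occurs on the right side with coefficient $c_j$, by (K2) and (K3). So it equals $S_0$, and $L$ is one of the $N_j$. Likewise, if $\Lambda(N_i,u)$ is maximal, then $\soc(u\circ N_i)=S_0$. Therefore $\Lambda(S_0,u)=\Lambda(N_i,u)\ge\Lambda(L,u)$. This contradicts (K3), as $S_0$ is not the socle of $u\circ L$.
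\end{proof}

\section{Derivatives}\label{S:der}
In this section and the next two we fix a good line, with reducibility point $m$. Enlarge $\cO$ so that it contains a unit $\bq^{1/2}$ whose image in $k$ is transcendental over $\mathbb F_\ell$. Let $H_r$ be the Hecke algebra of type $B_r$ with parameters $\bq$, $m$ and $m'=0$. Every orbit with coordinates in $\bq^{m+\ZZ}$ is banal, and it has the same integers $d(\alpha,\lambda)$ as the corresponding cuspidal support on our line. So our modules, over $E$ and over $k$, are the finite dimensional $H_r$-modules with weights in $\bq^{m+\ZZ}$. The rank $r$ is now arbitrary.

A \emph{word} of $N$ is a sequence $(x_1,\dots,x_r)$ such that $(\bq^{x_1},\dots,\bq^{x_r})$ is a weight of $N$. A \emph{prefix} is a nonempty initial part of a word, and a \emph{descent} is a prefix of length one. We call $N$ \emph{tempered} if all prefixes have sum $\ge0$, and \emph{discrete} if all have sum $>0$. Over $E$ these are the usual notions, by Casselman's criterion.

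For $w=(x_1,\dots,x_j)$, the \emph{derivative} $D_wN$ is the corresponding generalized eigenspace of $X_1,\dots,X_j$, viewed as an $H_{r-j}$-module. The functor $D_w$ is exact and commutes with reduction. By the Mackey formula, a prefix of $\tau\rtimes N$ is a shuffle of initial parts of words of $\tau$, $\tau^\vee$ and $N$. The words of $\tau^\vee$ are those of $\tau$, reversed and negated.

The following rules come from the subalgebras of type $A$ and hold over both fields.
\begin{itemize}
\item[(W1)] Two consecutive letters of a word that differ by at least $2$ can be exchanged.
\item[(W2)] Consecutive letters $x,x+1,x+1$ can be replaced by $x+1,x,x+1$.
\item[(W3)] If $N$ has a prefix of sum $\le0$, it has a prefix $[x,-y]$ with $y\ge x$.
\item[(W4)] If $N$ has a prefix $w$ with smallest letter $z$, it has a prefix $[x,z]$ made of letters of $w$.
\end{itemize}
The first two follow from the Serre relations for characters \cite{KL}. The last two follow from the classification by multisegments, with the segments ordered by their centres or by their ends; over an arbitrary field see \cite[Theorem 3.1]{McN15}.

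The next lemma is a version of the standard property of highest derivatives, see \cite{AM23}.

\begin{lemma}\label{L:down}
Let $w=(x,x+1,\dots,y)$ with $x+y>0$, and let $L$ be simple. Suppose that $L$ has no descent in $\{x+1,\dots,y\}$ and that $D_wL$ has none in $\{x,\dots,y\}$. Then $D_wL$ is zero or simple. If it is simple, it determines $L$.
\end{lemma}
\begin{proof}
By (W1), no permutation of $w$ other than $w$ is a prefix of $L$. Let $Z$ be the one-dimensional module of type $A$ with word $w$. If $D_wL\ne0$, Frobenius reciprocity gives an embedding $L\hookrightarrow Z\rtimes N$, where $N$ is a constituent of $D_wL$. No descent of $N$ or of $Z^\vee$ is a letter of $w$, so $D_w(Z\rtimes N)=N$. Every nonzero submodule of $Z\rtimes N$ has the prefix $w$. Hence $D_wL=N$, and $L$ is the only simple submodule.
\end{proof}

For simple $N$, let $n_x$ be the number of letters of absolute value $x$ in any of its words. For $x>1$ put
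\[h_x(N)=n_{x-1}-2n_x+n_{x+1}+\delta_{x,m}.\]
Let $p_N$ be the minimal polynomial of $X_1$ on $N$, and let $\varepsilon_x(N)$ be the multiplicity of its root $\bq^x$. Thus $\varepsilon_x(N)>0$ exactly when $x$ is a descent.

\begin{lemma}\label{L:weight}
For $x>1$ we have $h_x(N)+\varepsilon_x(N)+\varepsilon_{-x}(N)\ge0$.
\end{lemma}
\begin{proof}
Number the variables of $H_{r+1}$ as $X_0,\dots,X_r$. For $\chi=(\bq^x(1+z))^{\pm1}$ put
\[M(\chi)=H_{r+1}\otimes_{H_r[X_0^{\pm1}]}N[[z]],\]
where $X_0$ acts on $N[[z]]$ by $\chi$. Let $w$ be the reflection in $e_0$, and let $\iota=(\prod_\alpha c_\alpha)w$, where $\alpha$ runs over $e_0$ and the $e_0\pm e_i$. This element commutes with $H_r$ and inverts $X_0$. It is the product of the elements $c_\beta s_\beta$ along a reduced expression of $w$. Hence $\iota=T_w+\sum_{w'<w}T_{w'}f_{w'}$, where the denominators of the $f_{w'}$ divide $(X_0^2-1)\prod_i(X_0-X_i)(X_0-X_i^{-1})$. So $1\otimes v\mapsto\iota\otimes v$ defines a map $J_\chi\colon M(\chi^{-1})\to M(\chi)[1/z]$.

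The Mackey filtration of $M(\chi)$ over $H_r[X_0^{\pm1}]$ has three steps. The lower two are killed by $p(X_0)$, where $p(X)=(X-\chi)p_N(X)$. They contain $T_{w'}\otimes N$ for all $w'<w$. Therefore
\[p(X_0)(T_w\otimes v)=p(X_0)(\iota\otimes v)=p(\chi^{-1})\,\iota\otimes v.\]
It follows that the two maps $J_\chi$ have poles of order at most $\varepsilon_{-x}(N)$ and $\varepsilon_x(N)$ at $z=0$. Their composite is the scalar by which $\iota^2=\prod_\alpha c_\alpha c_{-\alpha}$ acts, and this scalar has order $h_x(N)$.
\end{proof}

\section{Discrete series}
\begin{lemma}\label{L:ext}
If $N,N'$ are discrete modules over $H=H_{r}\otimes k$, then $\Ext^i_H(N,N')=0$ for all $i>0$.
\end{lemma}
\begin{proof}
We recall the complex used in \cite{Kato,OS}. Let $\mathcal H$ be the Hecke algebra of a Coxeter system with generating set $S$, and let $V$ be an $\mathcal H$-module. Put
\[C_j(V)=\bigoplus_{J\subseteq S,\ |S\setminus J|=j}\mathcal H\otimes_{\mathcal H_J}V,\qquad 0\le j\le|S|,\]
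with the usual signed projections as differentials. Filter by the length of the minimal coset representatives $w$. The graded piece of $w$ is the tensor product of $V$ with the augmented chain complex of the simplex on $\{s:ws>w\}$. This is acyclic unless $w$ is a longest element. So $C_\bullet(V)$ is exact for an infinite Coxeter group, and it is exact outside the top degree for a finite one.

The algebra $H$ is the Hecke algebra of the affine Coxeter system $\tilde C_r$, with parameters $\bq$ and $\bq^m$. Its finite parabolic subalgebras are semisimple, because $\bq$ is transcendental and $\ell\neq2$ \cite{DJ}. So the complex is a projective resolution of $V=C_0(V)$ of length $r$. Thus $H$ has global dimension at most $r$.

Now apply the construction to the finite Weyl group and to $N'$. We obtain an exact sequence of $H$-modules
\[0\to N''\to C_r\to\dots\to C_1\to N'\to0.\]
Each $C_j$ is a sum of modules $H\otimes_{H_J}N'$, where $H_J$ is a proper parabolic subalgebra containing $\cB_k$. Induction from $H_J$ is coinduction of the twist by the longest minimal coset representative $w^J$, and this twist reverses and negates each block of type $A$. Therefore
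\[\Ext^*_H(N,H\otimes_{H_J}N')=\Ext^*_{H_J}(N,{}^{w^J}N').\]
Some product $X_1\cdots X_a$ with $a\ge1$ is central in $H_J$. Its eigenvalues are positive powers of $\bq$ on $N$ and negative powers on ${}^{w^J}N'$. So these groups vanish, and $\Ext^i_H(N,N')=\Ext_H^{i+r}(N,N'')=0$ for $i>0$.
\end{proof}

\begin{prop}\label{P:discrete}
Reduction is a bijection from the simple discrete modules over $E$ to the simple discrete modules over $k$.
\end{prop}
\begin{proof}
Let $V,V'$ be lattices in simple discrete modules over $E$. By the vanishing of $\Ext^1$, their reductions are semisimple, and every homomorphism $V/\varpi\to V'/\varpi$ lifts to $\cO$. Hence $V/\varpi$ is simple and determines $V\otimes E$.

Let $T$ be simple and discrete over $k$. Since $\Ext^2(T,T)=0$, it lifts to an $H_r$-module $V$ which is free over $\cO$. This is a module over $\cR_\cO$, and we must show that the $y_i$ are nilpotent on it. For $t\in1+\varpi\cO$, the substitution $y\mapsto ty$ rescales the generators \eqref{E:gens}. It defines an automorphism of $\cR_\cO$ which is trivial modulo $\varpi$. The twist of $V$ is another lift of $T$, so it is isomorphic to $V$, as $\Ext^1(T,T)=0$. The finite set of eigenvalues of $y_i$ is thus stable under multiplication by every such $t$. So it is $\{0\}$.
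\end{proof}

\section{Representations of Arthur type}
\subsection{M{\oe}glin's construction}
A \emph{block} is a pair $(A,B)$ of letters with $A\ge|B|$. It stands for $\rho\boxtimes S_{A+B+1}\boxtimes S_{A-B+1}$. Let $\psi=\{(A_i,B_i)\}$ be a multiset of blocks. Consider the Arthur parameters of good parity whose $\rho$-part is $\psi$, and the members of their packets with partial cuspidal support $\sigma$. We denote by $\Pi(\psi)$ the set of components of these members on our line. We call $\psi$ \emph{separated} if $1\le B_1\le A_1<B_2\le A_2<\cdots$.

The following facts concern modules over $E$.
\begin{itemize}
\item[(P1)] Every descent of a member of $\Pi(\psi)$ is one of the $B_i$ \cite[Proposition 8.3]{Xu2}.
\item[(P2)] Number the blocks in any way such that $B_1\le B_2\le\cdots$. Choose integers $t_i\ge0$ such that the blocks $(A_i+t_i,B_i+t_i)$ are separated in this order. Lower the first of them to $(A_1,B_1)$, one unit at a time, then the second, and so on. At a step $(A+1,B+1)\to(A,B)$, the functor $D_{(B+1,\dots,A+1)}$ sends members of the old packet to members of the new packet or to zero. Every member of $\Pi(\psi)$ is obtained in this way \cite{Moe11}, \cite[\S3]{Ato}.
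\item[(P3)] If $\psi$ is separated, each $\pi\in\Pi(\psi)$ is the unique simple submodule of
\[\prod_i\prod_{0\le j<l_i}\Delta[B_i+j,-A_i+j]\rtimes\delta,\]
where $0\le2l_i\le A_i-B_i+1$ and $\delta$ is discrete. If $l_i\ge1$, omitting $\Delta[B_i,-A_i]$ gives a member $\pi_i$ of the packet in which the $i$-th block is replaced by $(A_i-1,B_i+1)$, or is deleted if $A_i=B_i+1$. Moreover $\pi\hookrightarrow\Delta[B_i,-A_i]\rtimes\pi_i$ \cite{Moe09}, \cite[\S3]{Ato}.
\item[(P4)] For $\pi\in\Pi(\psi)$, the module $\Delta[c,-c]\rtimes\pi$ is a direct sum of members of $\Pi(\psi+2(c,c))$ \cite[Proposition 2.4.3]{Art}.
\item[(P5)] The simple tempered modules are the members of the packets with all $A_i=B_i$. Let $\pi$ be such a member and let $x\ge1$. If $(x,x)$ occurs exactly once, $D_x\pi$ is zero or lies in the packet with this block replaced by $(x-1,x-1)$. If $(x,x)$ occurs at least twice, $\pi$ has the prefix $[x,-x]$ \cite{Art}, \cite[Theorem 7.1]{AM23}.
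\item[(P6)] The letters of a member of $\Pi(\psi)$, together with their negatives, form the multiset
\[\sum_i\sum_{c=|B_i|}^{A_i}[c,-c]-\sum_{0\le c<m}[c,-c],\]
where $c$ runs over letters \cite{Moe14,Xu1,Xu2}.
\end{itemize}

By (P1), at each step of (P2) the hypotheses of Lemma \ref{L:down} hold for every constituent of the reduction of a member. We record the consequence.

\begin{lemma}\label{L:lower}
Let $\pi=D_w\pi^+$, where $D_w$ is the composite of the functors in (P2). For each constituent $L$ of $\ol{\pi^+}$, the module $D_wL$ is zero or simple, and in the second case it determines $L$. In particular, if $\pi^+$ stays simple, so does $\pi$.
\end{lemma}

Simple tempered modules therefore stay simple, by Proposition \ref{P:discrete}. They are also determined by their reductions, because their letters determine $\psi$ by (P6).

Now let $\pi$ be any simple module over $E$, and let $\xi=\tau_1\otimes\dots\otimes\tau_s\otimes\pi_t$ be its Langlands datum. Here $\pi_t$ is tempered and each $\tau_i$ is a product of segments with a common centre. By the above and Lemma \ref{L:monomials}, $\xi$ stays simple and is determined by $\ol\xi$. We use two facts from the proof of the Langlands classification \cite[XI.2]{BW}. The exponent $\nu$ of $\xi$ is the unique element of largest norm among the projections of the words of $\pi$ to the closed negative chamber. Moreover, $\xi$ is the whole part with central exponent $\nu$ of the corresponding Jacquet module of $\pi$. So exactly one constituent of $\ol\pi$ has $\ol\xi$ in its Jacquet module. We call it the \emph{leading} constituent. It is tempered only if $\pi$ is.

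\begin{lemma}\label{L:leading}
If the leading constituent of $\ol\pi$ is $\ol{\pi_0}$ for a module $\pi_0$ over $E$, then $\pi\cong\pi_0$.
\end{lemma}
\begin{proof}
The words of $\pi_0$ are words of $\pi$, and they include those of $\xi$. So the Langlands datum $\xi_0$ of $\pi_0$ has exponent $\nu$. Then $\ol{\xi_0}=\ol\xi$, and hence $\xi_0\cong\xi$.
\end{proof}

\subsection{Reduction of Arthur packets}
We will argue by induction on $\gamma(\psi)=\sum_i(A_i-B_i)$.

\begin{lemma}\label{L:atmostone}
Let $\psi$ be separated and let $\pi\in\Pi(\psi)$. Assume that the members of all packets with smaller $\gamma$ stay simple. Then at most one composition factor of $\ol\pi$, counted with multiplicity, is not discrete.
\end{lemma}
\begin{proof}
Write $w_i=[B_i,-A_i]$. We first show:
\begin{equation}\label{E:prefix}
\text{if $[B_i,-y]$ is a prefix of $\pi$ and $y\ge A_i$, then $y=A_i$, $l_i\ge1$ and $D_{w_i}\pi=\pi_i$.}
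\end{equation}
Consider where the letter $-y$ comes from in the induced module of (P3). It does not come from $\delta$, since (W4) would give $\delta$ a prefix $[x,-y]$ with $x\le B_i\le y$. The segments of the lower blocks and their duals do not contain it. All remaining segments and duals begin with a letter larger than $B_i$, except for $\Delta[B_i,-A_i]$. So this segment occurs, $y=A_i$, and the whole prefix comes from it. The same argument gives $D_{w_i}(\Delta[B_i,-A_i]\rtimes\pi_i)=\pi_i$, which proves \eqref{E:prefix}.

Let $L$ be a constituent of $\ol\pi$ which is not discrete. By (W3) and (P1), it has a prefix $[B,-y]$ with $y\ge B$, for some block $(A,B)$. We claim that if $y<A$, then $[B,-y-1]$ is also a prefix of $L$. By (P6) we have $h_{y+1}(\pi)=0$. Let $N$ be a constituent of $D_{[B,-y]}L$.

If $y>B$, then $h_{y+1}(N)=-1$. A descent $y+1$ of $N$ would be a descent of $L$ by (W1), contrary to (P1). So $\varepsilon_{y+1}(N)=0$.

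If $y=B$, then $h_{B+1}(N)=-2$. A prefix $(B+1,B+1)$ of $N$ would give $L$ the descent $B+1$, by (W1) and (W2). So $D_{B+1}N$ is zero or simple by Lemma \ref{L:down}. Then $X_1$ acts on it by a scalar, and $\varepsilon_{B+1}(N)\le1$.

In both cases Lemma \ref{L:weight} gives $\varepsilon_{-y-1}(N)>0$, which proves the claim.

Thus some $w_i$ is a prefix of $L$. Take $i$ maximal. By \eqref{E:prefix} and the assumption, $l_i\ge1$ and $D_{w_i}L=\ol{\pi_i}$. Suppose that $l_j\ge1$ for some $j>i$. Then $w_iw_j$ is a prefix of $L$. By (W4) and (P1), so is $[B_{j'},-A_j]$ for some $j'\le j$. Now \eqref{E:prefix} forces $j'=j$, contrary to the choice of $i$. So $i$ is the largest index with $l_i\ge1$, and does not depend on $L$. Since $D_{w_i}\ol\pi$ is simple, only one composition factor has the prefix $w_i$.
\end{proof}

\begin{theorem}\label{T:Arthur}
Every member of every $\Pi(\psi)$ stays simple.
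\end{theorem}
\begin{proof}
We use induction on $\gamma(\psi)$. By Lemma \ref{L:lower} we may assume that $\psi$ is separated and that $A_i+2<B_{i+1}$ for all $i$. Suppose that $\pi\in\Pi(\psi)$ does not stay simple. By Proposition \ref{P:discrete} it is not discrete. So there is a block $(A,B)$ with $A>B$ such that $[B,-A]$ is a prefix of $\pi$. By Lemma \ref{L:atmostone}, $\ol\pi$ has a discrete constituent $T$.

Let $Y$ be a constituent of $\Delta[B,-B]\rtimes T$. It is tempered, by the Mackey formula. By (P4), it is a constituent of $\ol\Theta$ for some direct summand $\Theta\in\Pi(\psi+2(B,B))$ of $\Delta[B,-B]\rtimes\pi$. By Frobenius reciprocity, $\Theta$ has the prefix $[B,-B][B,-A]$. So $\Theta$ is not tempered.

We apply (P2) to $\Theta$, placing the old block \emph{between} the two new ones. Thus we raise
\[(B,B),\ (A,B),\ (B,B)\qquad\text{to}\qquad(B,B),\ (A+1,B+1),\ (A+2,A+2)\]
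and leave the other blocks where they are. The resulting $\psi^+$ is separated, and $\gamma(\psi^+)=\gamma(\psi)$. For some $\Theta^+\in\Pi(\psi^+)$ we have $\Theta=D_{w'w''}\Theta^+$, where
\[w'=(B+1,B+2,\dots,A+1,A+2,A+1),\qquad w''=[A,B+1].\]

Consider a discrete constituent of $\ol{\Theta^+}$ which is not killed by $D_{w'w''}$. By Proposition \ref{P:discrete} it is $\ol\delta$ for a discrete module $\delta$ over $E$. By (P6), each block $(c,c)$ with $B\le c\le A+2$ occurs exactly once in the tempered parameter of $\delta$. When the letters $x$ of $w'$ are removed one after the other, the block $(x,x)$ occurs exactly once each time. So (P5) shows that $D_{w'}\delta$ is tempered, with the block $(A,A)$ occurring twice. Hence it has the prefix $[A,-A]$, and $D_{w'w''}\delta$ has the prefix $[B,-A]$. We conclude that $D_{w'w''}\ol\delta$ is not tempered and is the reduction of a module over $E$.

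By Lemma \ref{L:lower}, the composition factors of $\ol\Theta$ are the nonzero derivatives $D_{w'w''}$ of those of $\ol{\Theta^+}$. By Lemma \ref{L:atmostone}, at most one of the latter is not discrete. As $Y$ is tempered, it comes from that one. The leading constituent of $\ol\Theta$ is not tempered, so it differs from $Y$ and comes from a discrete constituent. It is therefore a reduction, and $\Theta$ stays simple by Lemma \ref{L:leading}. This is absurd, since $\ol\Theta$ has two different constituents.
\end{proof}

\section{Reducing unitary representations}
\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:lines}, it suffices to show that each component $\tpi_\cL$ stays simple. Write $\cL=\{\rho\ab^x:x\in x_0+\ZZ\}$.

\emph{Good lines.} Here $\tpi_\cL$ is also a component of the good parity part of $\tpi$. So Theorems \ref{T:AM}(1) and \ref{T:Arthur} apply.

\emph{Bad lines.} On a bad line, the integer $d$ for the short simple root is $-1$ at the letter $0$ and is $0$ at all other letters. On a good line with reducibility point $m$, the same is true for the letters of absolute value less than $m$. Choose a good line, attached to some pair $(\rho_0,\sigma_0)$, whose reducibility point $m\in x_0+\ZZ$ exceeds the absolute values of all letters of $\tpi_\cL$. Such a pair exists by M{\oe}glin's classification of cuspidal representations \cite{Moe14}: one can take $\rho_0$ trivial, with $\sigma_0$ a representation of a symplectic group if $x_0\in\ZZ$ and of an odd orthogonal group otherwise.

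By \eqref{E:gens}, the two lines have the same algebras and parabolic subalgebras for all multisets of letters of absolute value less than $m$. So $\tpi_\cL$ is also the module of an irreducible representation $\pi_0$ of good parity, supported on the new line. The identification matches Speh modules and parabolic induction.

Let $u=u(A,B)$ with $A<m$. The representation $u\times\dots\times u\rtimes\tpi$ is unitary, hence semisimple. So $u\times\dots\times u\rtimes\tpi_\cL$ is semisimple, and so is the corresponding representation induced from $\pi_0$. By Theorem \ref{T:AM}(2), $\pi_0$ is of Arthur type. Thus $\tpi_\cL$ stays simple by Theorem \ref{T:Arthur}.

\emph{Ugly lines with $\rho$ self-dual.} Here $x_0\notin\frac12\ZZ$. Let $I_j$ be the unique interval of length $j$ in $x_0+\ZZ$ with midpoint in $(-\frac12,\frac12)$. These intervals are nested and exhaust the line. For $u\in\mathcal U$, the representation $u\times u^\vee$ is unitary by (S2). So $u\rtimes(u^\vee\rtimes\tpi)$ is semisimple. Now $u^\vee\rtimes\tpi$ has the same constituents as $u\rtimes\tpi$, and their components on $\cL$ are the constituents $S$ of $u\circ\tpi_\cL$. Hence each $u\times S$ is semisimple, and so is its dual $u\circ S$. By (K2) we get $\dd(u,S)=0$, and Proposition \ref{P:ugly} applies.

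\emph{Ugly lines with $\rho$ not self-dual.} By \cite[Theorem 4.2]{Tad09}, we can write $\tpi\cong\theta\rtimes\pi'$, where $\theta$ is a unitary representation of a general linear group and $\pi'$ is supported on real twists of self-dual cuspidal representations. By (S2), $\tpi_\cL$ is a product of Speh modules with centres in $(-\frac12,\frac12)$. Their supports are nested, so Lemma \ref{L:monomials} applies.

Finally, a component that stays simple is determined by its reduction. On an ugly line this holds because reduction is an isomorphism of Grothendieck rings. On a good line, and hence on a bad one, it follows from Lemma \ref{L:leading}.
\end{proof}

\begin{rem}\label{R:AM}
If a bad component is induced from Speh representations of centre $0$, then $\pi_0$ is unitary and Theorem \ref{T:AM}(1) suffices. This is the case for all members of Arthur packets and for all local components of discrete automorphic representations.
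\end{rem}

\begin{proof}[Proof of Corollary \ref{C:main}]
The cuspidal support consists of $\sigma$ and of half-integral twists of self-dual representations. So the representation is integral. It is of Arthur type by Theorem \ref{T:AM}(1). We must check that its orbit $\Omega$ is banal.

Consider an inertial class with self-dual members $\rho,\rho'$, both representations of $\mathrm{GL}_d(F)$. The torsion number $t$ divides $d$. Let $N_\rho$ be the cardinality of the multiset $\sum_i\sum_c[c,-c]$ in (P6), and define $N_{\rho'}$ likewise. Then $d(N_\rho+N_{\rho'})$ is at most the dimension of the Arthur parameter, which is at most $2n+1$. By (P6) we have $2m-1\le N_\rho$. For letters $x_i,x_j$ on the line of $\rho$, with $i\ne j$, the numbers
\[2|x_i|,\qquad|x_i|+|x_j|+1,\qquad|x_i|+m\]
are less than $N_\rho$. For the last two, note that the multiset has two segments through $x_i$ if $|x_i|=|x_j|$ or $|x_i|<m$.

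A congruence of type (2), or one that involves only the line of $\rho$, therefore gives $q^{tj}\equiv1$ for an integer $j$ with $|j|<N_\rho$. Then $t|j|\le2n$. So $j=0$, and the congruence is an isomorphism.

A congruence that involves both lines gives $q^{tj}\equiv-1$, where $j\in\frac12\ZZ$ and $0<2|j|\le N_\rho+N_{\rho'}$. Squaring shows that $2t|j|=2n+1$. Then $d$ is odd and $G$ is symplectic. In that case $\rho$ and $\rho'$ are orthogonal, so all letters and reducibility points are integers. Thus $j\in\ZZ$, a contradiction.
\end{proof}

\begin{rem}\label{R:torsion}
Unitarity cannot be dropped from Theorem \ref{T:main}. This is a direct consequence of Williamson's work. By \cite{Wil17}, there are primes $\ell$, exponentially large in $N$, which occur as torsion in the local intersection cohomology of Schubert varieties for $\mathrm{GL}_N$. By \cite[\S\S3--4]{Wil14}, for such $\ell$ some simple module over the quiver Hecke algebra of type $A_{2N-1}$ with dimension vector $(1,2,\dots,N,\dots,2,1)$ does not stay simple.

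Take $N$ large, $n=N^2$ and $F=\mathbb Q_p$, where $p\ge5$ is a primitive root modulo $\ell$. Place this module on the ugly line of a tamely ramified character of finite order whose restriction to the units has order $p-1$. The prime $\ell$ and the resulting cuspidal support are banal. By Proposition \ref{P:lines}, the corresponding irreducible representation of $G$ has reducible reduction.
\end{rem}

\end{document}
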